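\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand\R{\mathbb R}
\newcommand\EQ{\mathbb E^Q}
\newcommand\EP{\mathbb E^P}
\newcommand\cL{\mathcal L}
\newcommand\cF{\mathcal F}
\newcommand\cE{\mathcal E}
\newcommand\con{\mathrm{con}}
\newcommand\dis{\mathrm{dis}}
\newcommand\Id{\mathrm{Id}}
\newcommand\ti{{\tilde\imath}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\re{Re}

\begin{document}
\title[Pathwise uniqueness for stochastic inviscid shell models]
{Stochastic inviscid shell models:\\ pathwise uniqueness and almost sure dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
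We consider the inviscid shell models with formally conservative
multiplicative noise introduced by Barbato and Morandin. We prove strong
existence and pathwise uniqueness for every model of the class and every
initial condition of finite energy, with no non-degeneracy assumption on
the interactions. We also determine which initial conditions dissipate
energy. For the stochastic Novikov, GOY and Sabra models all non-zero
ones do. Almost surely their energy is continuous, positive and strictly
decreasing. Its mean is asymptotic to an exponential whose rate we
identify, however large the initial energy is.
\end{abstract}

\maketitle

\section*{Introduction}

A shell model describes the energy cascade of a fluid by a sequence of
variables $X_n$, one for each scale $\lambda^{-n}$, coupled by quadratic
interactions of finite range. Without viscosity the energy
$\sum_n|X_n|^2$ is formally constant. However, the interactions become
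faster as $n$ grows, and energy may leave the system through $n=\infty$
in finite time. This is called anomalous dissipation. The behaviour at
infinity is also the obstacle to uniqueness. For the deterministic GOY
and Sabra models, see Constantin, Levant and Titi~\cite{CLT} on weak
solutions and local regularity, and Kim~\cite{Kim} on blow-up.

\subsection*{Shell models with conservative noise}
Barbato, Flandoli and Morandin~\cite{BFM10,BFM11} perturbed the Novikov
(or dyadic) model by a formally conservative Stratonovich noise. Barbato
and Morandin~\cite{BM} extended their work to a general class of
$\R^d$-valued models, which contains GOY and Sabra. Assuming that certain
matrices $L_i$ attached to the interactions are the identity, they proved
uniqueness in law of weak solutions and loss of energy with positive
probability. They also proved exponential decay when the initial energy
is small. Uniqueness in law was obtained for a tree model by
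Bianchi~\cite{Bia} and for long-range noise by Luo and Wang~\cite{LW}.

Pathwise uniqueness was left open in~\cite{BFM10}, and the survey of
Cheskidov, Dai and Friedlander~\cite{CDF} records it as open for the
Novikov model. It is known for the auxiliary linear
system~\cite{BFM10,BM} (see also Bianchi and Morandin~\cite{BiaMor}), and
for positive solutions of the dyadic model with additive noise on the
first component (Andreis \emph{et al.}~\cite{And}). The removal of the
smallness condition was left open in~\cite{BFM11}.

The closest recent results concern fluid equations with Kraichnan noise.
Coghi and Maurelli~\cite{CM} found that a rough transport noise is
coercive in negative Sobolev norms, and deduced pathwise uniqueness for
the two-dimensional Euler equations. This was developed, among others, by
Bagnara and Galeati~\cite{BG} and by Galeati, Luongo and
Pappalettera~\cite{GLP}. Rowan~\cite{Row} obtains regularization of
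passive scalars from weighted inequalities on the Fourier lattice.
Continuous and strict decrease of the \emph{mean} square $L^2$ norm is
proved by Drivas, Galeati and Pappalettera~\cite{DGP} for passive
scalars, and in~\cite{GLP} for the vorticity.

\subsection*{Main results}
Theorem~\ref{thm:wp} gives strong existence and pathwise uniqueness for
all the models of~\cite{BM}, among solutions whose energy is locally
integrable in time. Nothing is assumed on the matrices $L_i$. In
particular the theorem covers models in which the noise gives no gain of
regularity.

Theorems~\ref{thm:as} and~\ref{thm:rate} describe the energy. The state
space is an orthogonal sum $H_\con\oplus H_\dis$ of two algebraically
defined subspaces. The energy of the first component is conserved. The
energy of the second, unless it is zero initially, is almost surely
continuous, positive and strictly decreasing on $[0,\infty)$, and it
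decays exponentially. For every non-zero initial condition $x\in H_\dis$,
\[
\lim_{t\to\infty}e^{\sigma^2\gamma t}\,\mathbb E\|X(t)\|^2\in(0,\infty),
\]
where $\sigma$ is the intensity of the noise and $\gamma$ is the
principal eigenvalue of an explicit operator. For the Novikov, GOY and
Sabra models $H_\con=\{0\}$ and $\gamma$ does not depend on $x$. The
resulting Theorem~\ref{thm:app} strengthens each assertion of Theorems~7
and~8 of~\cite{BM}.

We do not identify the exact almost sure rate of decay, nor the exact
mean rate when $x$ has a component in $H_\con$.

\subsection*{Method and organization of the paper}
Section~\ref{s:model} presents the model. Sections~\ref{s:lin}
and~\ref{s:gir} follow~\cite{BFM10,BM} in reducing it to a linear system
by Girsanov's theorem. We work with covariance matrices, which satisfy a
closed equation for arbitrary $L_i$.

In Section~\ref{s:split} we show that every model splits into a part
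where the noise is coercive and a sequence of finite-dimensional blocks.
Uniqueness is proved in Section~\ref{s:uniq}. On the first part we use a
negative norm, which is the idea of~\cite{CM}. On the blocks we compare
the rotations that carry the two solutions. The oscillating terms are
removed by solving a Poisson equation, as in stochastic averaging and in
the It\^o--Tanaka trick of~\cite{FGP}. The remaining resonant term
cancels exactly.

Section~\ref{s:as} proves the almost sure statements, using the symmetry
of the linear system under the change of sign of one shell.
Section~\ref{s:rate} deduces that high moments decay at arbitrarily large
rates, and this replaces the smallness of the data.
Section~\ref{s:app} contains the applications. The standard facts of
stochastic calculus that we use can be found in~\cite{RY}.

\section{General model and notion of solution}\label{s:model}

Fix $d\ge1$, $\lambda>1$ and $\sigma>0$. Let $I$ be a finite set with an
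involution $i\mapsto\ti$ without fixed points, and let $I^*$ contain one
element of each pair. The model is
\begin{equation}\label{e:model}
dX_n=\sum_{i\in I}k_{i,n}B_i(X_{n+r_i},X_{n+h_i}dt+\sigma\circ dW_{i,n+h_i}),
\qquad n\ge1,
\end{equation}
where $X_n\in\R^d$ and $X_n=0$ for $n\le0$. The $W_{i,n}$ with $i\in I^*$
and $n\in\mathbb Z$ are independent $d$-dimensional Brownian motions, and
$W_{\ti,n}=W_{i,n}$. The integers $r_i\ne0$ and $h_i$, the real numbers
$k_{i,n}$ and the bilinear maps $B_i$ satisfy two requirements.
\begin{enumerate}[\it i.]
\item \emph{Formal conservation:} $r_\ti=-r_i$, $h_\ti=h_i-r_i$,
$k_{\ti,n+r_i}=-k_{i,n}$ and
$\langle u,B_\ti(v,z)\rangle=\langle v,B_i(u,z)\rangle$.
\item \emph{Scaling:} $k_{i,n}=0$ for $n\le0$, and
$k_{i,n}=\lambda^nk_i$ with $k_i\neq0$ for all large $n$.
\end{enumerate}
Hence $k_\ti=-\lambda^{-r_i}k_i$. Once null interactions are discarded,
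every model of~\cite{BM} is of this form. Replacing $X(t)$ by
$\sigma^{-2}X(t/\sigma^2)$, we take $\sigma=1$ everywhere except in the
statements of the theorems and in Section~\ref{s:app}.

Let $H=l^2(\R^d)$, with norm $\|\cdot\|$. We write $\pi_n$, $\pi_{\le n}$
and so on for the projections on sets of shells, and
\[
\|v\|_\pm^2:=\sum_n\lambda^{\pm n}|v_n|^2.
\]
On matrices $|\cdot|$ is the Hilbert--Schmidt norm. The positive
constants $C,c$ may change from line to line.

Let $b_{i\alpha}$ be the matrix of $v\mapsto B_i(v,e_\alpha)$, where
$e_1,\dots,e_d$ is the canonical basis. Then
$b_{\ti\alpha}=b_{i\alpha}^\top$. Put
$L_i:=\sum_\alpha b_{i\alpha}b_{i\alpha}^\top$. For $a=(i,n,\alpha)$ with
$i\in I^*$, $n\ge1$ and $1\le\alpha\le d$, define a skew-symmetric
operator $S_a$ on $H$ by
\[
(S_av)_n=k_{i,n}b_{i\alpha}v_{n+r_i},\qquad
(S_av)_{n+r_i}=-k_{i,n}b_{i\alpha}^\top v_n,
\]
the other components being zero. Let $\ell_a(v):=v_{n+h_i}^\alpha$ and
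$W_a:=W_{i,n+h_i}^\alpha$. Then $\sum_a\ell_a(v)^2\le\kappa\|v\|^2$ with
$\kappa=|I^*|$. The It\^o form of~\eqref{e:model} is
\begin{equation}\label{e:nl}
dX=\sum_aS_aX\,\bigl(\ell_a(X)dt+dW_a\bigr)-\tfrac12AX\,dt,
\end{equation}
where $A=-\sum_aS_a^2$ acts on shell $n$ as $\sum_{i\in I}k_{i,n}^2L_i$.
All equations are read shell by shell, so that the sums are finite.

\begin{definition}
Let $(\Omega,(\cF_t),P)$ be a filtered space satisfying the usual
conditions, on which the $W_a$ are independent $(\cF_t)$-Brownian
motions. A \emph{solution} with initial condition $x\in H$ is an
$H$-valued process with continuous adapted components which
satisfies~\eqref{e:nl}, $X(0)=x$ and $\int_0^T\|X(t)\|^2dt<\infty$ a.s.\
for all $T$. It is \emph{strong} if it is adapted to the augmented
filtration of $W$. Solutions on a bounded interval are defined likewise.
\end{definition}

This class contains the Leray solutions and the energy controlled
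solutions of~\cite{BM}.

Call a closed subspace of $H$ \emph{reducing} if it is invariant under
all the $S_a$ and all the $\pi_n$. Its orthogonal complement is then
reducing too. Let $\theta_n:=\Id-2\pi_n$. Since $r_i\ne0$,
\begin{equation}\label{e:sign}
\theta_nS_a\theta_n=\pm S_a.
\end{equation}
Consequently the subspaces
\[
J_n:=\{v:\pi_nS_{a_p}\cdots S_{a_1}v=0\text{ for all }p\ge0
\text{ and }a_1,\dots,a_p\},\qquad K_N:=\bigcap_{n>N}J_n
\]
are reducing. The space $K_N$ is finite-dimensional. It consists of the
vectors that the interactions cannot carry beyond shell $N$.

\begin{definition}
The \emph{conservative} subspace $H_\con$ is the closure of
$\bigcup_NK_N$. The \emph{dissipative} subspace is
$H_\dis:=H_\con^\perp$. We write $v=v^\con+v^\dis$ accordingly.
\end{definition}

\begin{remark}
It can happen that $H_\con=H$. Take $d=2$, $I^*=\{1\}$, $r_1=1$, $h_1=2$,
$k_{1,n}=\lambda^n$ and $B_1(v,z)=v^2z^1e_1$, where superscripts denote
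coordinates. Then $\zeta_n=X_n^1+\mathrm iX_{n+1}^2$ solves
\[
d\zeta_n=-\mathrm i\lambda^n\zeta_n
\bigl(\re\zeta_{n+2}\,dt+\circ\,dW^1_{1,n+2}\bigr).
\]
Each $|\zeta_n|$ is constant, so there is no gain of regularity, although
each shell is driven by a higher one.
\end{remark}

\section{Auxiliary equation and covariance matrices}\label{s:lin}

Let $Y=(Y_a)$ be independent Brownian motions under a probability $Q$.
The auxiliary linear system is
\begin{equation}\label{e:lin}
dX=\sum_aS_aX\,dY_a-\tfrac12AX\,dt.
\end{equation}
For a sequence $\rho=(\rho_n)_{n\ge1}$ of symmetric $d\times d$ matrices
define
\[
(\cL\rho)_n:=\sum_{i\in I}k_{i,n}^2\Bigl(\sum_\alpha
b_{i\alpha}\rho_{n+r_i}b_{i\alpha}^\top
-\tfrac12(L_i\rho_n+\rho_nL_i)\Bigr).
\]
If $\rho$ is seen as a block-diagonal operator, then
$\cL\rho=\frac12\sum_a[S_a,[S_a,\rho]]$. Thus $\cL$ is symmetric and
non-positive on finitely supported sequences, for the scalar product
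$\sum_n\tr(\rho_n\rho_n')$.

For $v\in H$ let $\rho^v:=(v_nv_n^\top)_n$. By It\^o's formula, a process
satisfying~\eqref{e:lin} also satisfies
\begin{equation}\label{e:cov}
d\rho_n^X=(\cL\rho^X)_n\,dt+d(\text{local martingale}).
\end{equation}
The next lemma is a matrix form of the maximum argument used
in~\cite{BM}.

\begin{lemma}\label{l:max}
Let $G_n$ be symmetric matrices with $G_n\to0$, not all negative
semidefinite. Then there are $n$ and a unit eigenvector $e$ of $G_n$,
with positive eigenvalue, such that $\langle e,(\cL G)_ne\rangle\le0$.
In particular, if $\cL G=\beta G$ with $\beta>0$ and $G_n\to0$, then
$G=0$.
\end{lemma}

\begin{proof}
The supremum $\mu>0$ of the eigenvalues of all the $G_n$ is attained, say
$G_ne=\mu e$. Then
\[
\langle e,(\cL G)_ne\rangle=\sum_{i,\alpha}k_{i,n}^2
\bigl\langle b_{i\alpha}^\top e,(G_{n+r_i}-\mu)b_{i\alpha}^\top e\bigr\rangle\le0.
\]
For the last claim apply this to $G$ and to $-G$.
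\end{proof}

\begin{proposition}\label{p:lin}
For each $v\in H$ there is a process adapted to $Y$ which
satisfies~\eqref{e:lin}, $X(0)=v$ and $\sup_t\|X(t)\|\le\|v\|$ a.s.

Moreover, in any filtration for which $Y$ is Brownian, let $\tau$ be a
bounded stopping time. Two processes satisfying~\eqref{e:lin} on
$[0,\tau]$, with the same initial value and with
$\EQ\int_0^\tau\|X\|^2dt<\infty$, coincide on $[0,\tau]$.
\end{proposition}

\begin{proof}
Let $Z$ be the difference of two such processes, and let
$R_n:=\EQ\int_0^\tau e^{-t}\rho_n^Zdt$. Then $R_n\ge0$ and $R_n\to0$.
Apply~\eqref{e:cov} to $e^{-t}\rho_n^Z\ge0$, localize and use dominated
convergence. This gives $R_n\le(\cL R)_n$, so $R=0$ by
Lemma~\ref{l:max}.

Existence is obtained by weak compactness, as in~\cite{BM}. Keep only the
indices $a=(i,n,\alpha)$ with $n\le N$ in $dX=\sum_aS_aX\circ dY_a$. The
resulting solutions have constant norm, so a subsequence converges weakly
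among the progressive processes in $L^2(\Omega\times[0,T];H)$. The $n$-th
equation of~\eqref{e:lin} holds for large $N$. In integral form it is a
closed affine condition, so it holds in the limit and provides a version
with continuous components. The bound $\|X\|\le\|v\|$ holds almost
everywhere by convexity, and then at all times by lower semicontinuity.
By uniqueness these processes are consistent as $T$ varies.
\end{proof}

When working under $Q$ we use from now on the augmented filtration of
$Y$. Apply the proposition to finitely supported rational vectors and
extend by continuity. We obtain random linear contractions $U_t$ of $H$,
weakly continuous in $t$, such that $U_tv$ solves~\eqref{e:lin}. Weak
continuity and $\|U_tv\|\le\|v\|$ imply that $U_tv\to v$ in norm as
$t\to0$. We set
\[
\mu_t(v):=\EQ\|U_tv\|^2 .
\]

\begin{lemma}\label{l:flow}
The operators $U_t$ have the following properties.
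\begin{enumerate}[\it i.]
\item If $\tau$ is a bounded stopping time, then
$U_{\tau+t}=U_t^\tau U_\tau$ for all $t$, where $U^\tau$ is a copy of $U$
independent of $\cF_\tau$.
\item $U_t$ commutes with the projection on any reducing subspace, and it
is an isometry on $H_\con$.
\item $\|U_t\theta_nv\|$ and $\|U_tv\|$ have the same law. Hence
$\mu_t(v)=\sum_n\mu_t(\pi_nv)$. If $\mathcal K$ denotes either
$\ker U_t$ or $\{u:\|U_tu\|=\|u\|\}$, then
\begin{equation}\label{e:levy}
Q(\pi_nv\notin\mathcal K)\le2\,Q(v\notin\mathcal K).
\end{equation}
\item For each $v$, almost surely $\cE(t):=\|U_tv\|^2$ is non-increasing
and right-continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Property \emph{i} follows from uniqueness, with $U^\tau$ built from the
increments of $Y$ after $\tau$. So does the commutation in \emph{ii},
because the projection is block-diagonal and commutes with each $S_a$. On
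$K_N$ the system is a finite-dimensional Stratonovich equation with
skew-symmetric coefficients, so it preserves the norm. By density the
same holds on $H_\con$.

By~\eqref{e:sign}, $\theta_nU_t\theta_n$ is obtained from $U_t$ by
changing the signs of some $Y_a$, so it has the same law. The quadratic
form $\mu_t$ is therefore invariant under every $\theta_n$, and so it is
block-diagonal. Both choices of $\mathcal K$ are linear subspaces, the
second being $\ker(\Id-U_t^\top U_t)$. Since $\pi_nv=(v-\theta_nv)/2$, we
get~\eqref{e:levy}.

By \emph{i}, $\cE$ is non-increasing on the rationals. Let $\cE^+$ be its
right limit along them. At a bounded stopping time we have $\cE^+\le\cE$
by \emph{i}, and $\cE^+\ge\cE$ by lower semicontinuity. Both processes
are optional, so they are indistinguishable by the optional section
theorem.
\end{proof}

\section{Change of measure}\label{s:gir}

For $v\in H$ define the $Q$-martingale
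\[
\Lambda_t(v):=\exp\Bigl\{\sum_a\int_0^t\ell_a(U_sv)\,dY_a
-\frac12\int_0^t\sum_a\ell_a(U_sv)^2ds\Bigr\}.
\]
Since $\sum_a\ell_a(U_sv)^2\le\kappa\|v\|^2$, we have
\begin{equation}\label{e:dens}
\EQ\Lambda_t(v)^2\le e^{\kappa t\|v\|^2},\qquad
\EQ|\Lambda_t(v)-1|\le\bigl(e^{\kappa t\|v\|^2}-1\bigr)^{1/2}.
\end{equation}

\begin{proposition}\label{p:gir}
For $x\in H$ and $T>0$, equation~\eqref{e:nl} has a solution on $[0,T]$
on some filtered space.

Given any solution $X$, let $Y_a:=W_a+\int_0^\cdot\ell_a(X)ds$. Then the
law of $Y$ on $[0,T]$ has density $\Lambda_T(x)$ with respect to Wiener
measure, and $X(t)=U_tx$ with $U$ built from $Y$. Moreover, for bounded
Borel $f$,
\begin{equation}\label{e:step}
\EP[f(X(s+t))\mid\cF_s]=\EQ[\Lambda_t(v)f(U_tv)]\big|_{v=X(s)} .
\end{equation}
\end{proposition}

\begin{proof}
By Girsanov's theorem, under $\Lambda_T(x)Q$ the processes
$W_a=Y_a-\int_0^\cdot\ell_a(U_sx)ds$ are independent Brownian motions,
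and $U_tx$ solves~\eqref{e:nl}.

Conversely, let $X$ be a solution and
$\tau:=N\wedge\inf\{t:\int_0^t\|X\|^2ds\ge N\}$. By Novikov's criterion,
$W+\int_0^{\cdot\wedge\tau}\ell(X)ds$ is Brownian under a measure
equivalent to $P$. Up to $\tau$, the process $X$ satisfies~\eqref{e:lin}
with this noise. So $\|X\|\le\|x\|$ on $[0,\tau]$ by
Proposition~\ref{p:lin}, and we may let $N\to\infty$. Now the same
argument applies with $\tau=T$. It gives $X(t)=U_tx$ and the stated
density. Formula~\eqref{e:step} follows from Bayes' rule and
Lemma~\ref{l:flow}.\emph{i}.
\end{proof}

Thus every almost sure property of $U_tx$ on bounded time intervals holds
for the solutions of~\eqref{e:nl}.

\section{Splitting of the model and regularity}\label{s:split}

For $z>0$ and a symmetric matrix $u$, let
\[
\cL_zu:=\sum_{i\in I}k_i^2\Bigl(z^{r_i}\sum_\alpha
b_{i\alpha}ub_{i\alpha}^\top-\tfrac12(L_iu+uL_i)\Bigr).
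\]
If $\rho_n=z^nu$, then $(\cL\rho)_n=\lambda^{2n}z^n\cL_zu$ for all large
$n$.

\begin{lemma}\label{l:split}
There is an orthogonal decomposition
$\R^d=E\oplus F_0\oplus\dots\oplus F_{j_0}$ such that, with $F_j=\{0\}$
for the other values of $j$,
\[
b_{i\alpha}E\subset E,\qquad b_{i\alpha}F_j\subset F_{j+r_i}.
\]
Moreover there is a symmetric matrix $w$, positive definite on $E$ and
zero on $E^\perp$, such that $\cL_{1/\lambda}w=-\Id$ on $E$.
\end{lemma}

\begin{proof}
Pairing $i$ with $\ti$ and using $k_\ti^2=\lambda^{-2r_i}k_i^2$, we find
\begin{equation}\label{e:squares}
-\tr(u\,\cL_{1/\lambda}u)=\sum_{i\in I^*}\sum_\alpha k_i^2\,
\bigl|ub_{i\alpha}-\lambda^{-r_i}b_{i\alpha}u\bigr|^2 .
\end{equation}
Start with $E=\R^d$. Suppose that~\eqref{e:squares} vanishes for some
non-zero symmetric $u$ on $E$. Then
$ub_{i\alpha}=\lambda^{-r_i}b_{i\alpha}u$ for $i\in I^*$, and by
transposition for all $i\in I$. So $b_{i\alpha}$ maps the
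$\mu$-eigenspace of $u$ into the $\lambda^{-r_i}\mu$-eigenspace. Add to
$F_j$ the eigenspaces with $\lambda^{-j}\le|\mu|<\lambda^{-j+1}$, and
replace $E$ by the kernel of $u$ in $E$.

After at most $d$ such steps, \eqref{e:squares} is positive definite on
the symmetric matrices on $E$, where possibly $E=\{0\}$. We shift the
index $j$ so that it is non-negative.

On these matrices $e^{t\cL_{1/\lambda}}$ decays exponentially. By the Lie
product formula it preserves positive semidefiniteness, because
$u\mapsto bub^\top$ and $u\mapsto e^{-tL_i}ue^{-tL_i}$ do. Hence
$w:=\int_0^\infty e^{t\cL_{1/\lambda}}\Id_E\,dt$ has the required
properties.
\end{proof}

Let $H_E:=l^2(E)$ and $V_m:=\{v\in H:v_n\in F_{m-n}\text{ for all }n\}$.
These subspaces are reducing, and
\[
H=H_E\oplus\bigoplus_{m\ge1}V_m .
\]
The \emph{block} $V_m$ is supported on the shells $m-j_0,\dots,m$.
Therefore $V_m\subset K_m$ and $H_\dis\subset H_E$. By the symmetry of
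$\cL$ and the choice of $w$, for $v\in H_E$ with $\|v\|_+<\infty$ we have
\begin{equation}\label{e:coerc}
\sum_n\lambda^{-n}\tr\bigl(w(\cL\rho^v)_n\bigr)\le-\|v\|_+^2+C\|v\|_-^2 .
\end{equation}
The series converges absolutely, and the last term accounts for finitely
many low shells.

\begin{proposition}\label{p:reg}
Let $v\in H_E$. Then $\EQ\int_0^T\|U_tv\|_+^2dt<\infty$ for all $T$, and
\begin{equation}\label{e:smooth}
\mu_t(v)\le Ct^{-1/2}\|v\|_-^2,\qquad0<t\le1,
\end{equation}
with $C$ independent of $v$.
\end{proposition}

\begin{proof}
By continuity there is $z\in(\lambda^{-2},\lambda^{-1})$ such that
$\cL_zw\le-\frac12\Id$ on $E$. Let $R_n:=\EQ\int_0^T\rho_n^{U_tv}dt$.
Then $R_n\to0$, and $(\cL R)_n\ge-\|v\|^2\Id$ by~\eqref{e:cov}. Put
$G_n:=R_n-C_0z^nw$. Choose $n_0$ and then $C_0$ so large that $G_n\le0$
for $n\le n_0$, while on $E$
\[
(\cL G)_n\ge\bigl(\tfrac12C_0(\lambda^2z)^n-\|v\|^2\bigr)\Id>0,
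\qquad n>n_0 .
\]
Lemma~\ref{l:max} gives $G_n\le0$ for all $n$. Since $\lambda z<1$, the
first claim follows.

We may now sum the expectations of~\eqref{e:cov} against $\lambda^{-n}w$.
Inequality~\eqref{e:coerc} and Gronwall's lemma give
\[
\sup_{s\le1}\EQ\|U_sv\|_-^2+\int_0^1\EQ\|U_sv\|_+^2ds\le C\|v\|_-^2 .
\]
Since $\mu_s(v)$ is non-increasing in $s$ and
$\|u\|^2\le\|u\|_-\|u\|_+$,
\[
t\,\mu_t(v)^2\le\int_0^t\EQ\|U_sv\|_-^2\;\EQ\|U_sv\|_+^2\,ds
\le C\|v\|_-^4 .\qedhere
\]
\end{proof}

\section{Pathwise uniqueness and strong solutions}\label{s:uniq}

Let $X$ and $X'$ be solutions of~\eqref{e:nl} with the same noise $W$ and
the same initial condition $x$. Both are bounded by $\|x\|$, and in this
section constants may depend on $\|x\|$. Define $Y,Y'$ as in
Proposition~\ref{p:gir} and put $D:=X-X'$. Then
$dY_a'=dY_a-\ell_a(D)dt$ and
\begin{equation}\label{e:D}
dD=\sum_aS_aD\circ dY_a+\sum_aS_aX'\ell_a(D)\,dt .
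\end{equation}
The \emph{drift} of a process is the coefficient of $dt$ in its It\^o
decomposition under $P$. We write $[v]_n$ for the sum of the $|v_k|$ over
the shells within a fixed, sufficiently large distance of $n$. This
distance depends only on the model.

Let $Z$ be the projection of $D$ on $H_E$. By~\eqref{e:D},
\begin{equation}\label{e:Z}
\text{drift of }\langle Z_n,wZ_n\rangle
=\tr\bigl(w(\cL\rho^Z)_n\bigr)+O\bigl(\lambda^n|Z_n|[D]_n\bigr).
\end{equation}

On each block consider the finite-dimensional linear equations
\[
d\mathcal O=\sum_aS_a\mathcal O\circ dY_a,\qquad
d\mathcal O'=\sum_aS_a\mathcal O'\circ dY'_a,\qquad
\mathcal O(0)=\mathcal O'(0)=\Id .
\]
Their solutions are orthogonal matrices, which carry the block components
of $x$ to those of $X$ and $X'$. So $g:=\mathcal O'\mathcal O^\top$
carries the block components of $X$ to those of $X'$, and
\begin{equation}\label{e:g}
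dg=\sum_a[S_a,g]\circ dY_a-\sum_aS_ag\,\ell_a(D)\,dt .
\end{equation}
Let $G_m$ be the restriction of $g-\Id$ to $V_m$, and $\delta_m:=|G_m|$.
The component of $D$ in $V_m$ has norm at most $\|x\|\delta_m$. Hence
\begin{equation}\label{e:N}
\|D\|_-^2\le C\mathcal N,\qquad\text{where}\quad
\mathcal N:=\|Z\|_-^2+\sum_m\lambda^{-m}\delta_m^2 .
\end{equation}
The derivative of $\delta_m^2$ contains a factor $\lambda^m$, and on the
blocks there is no coercive term to absorb it. The next lemma removes
this factor from the interactions between blocks.

\begin{lemma}\label{l:corr}
There are It\^o processes $\Phi_m$, each with bounded coefficients, such
that
\begin{equation}\label{e:small}
\sum_m\lambda^{-m}|\Phi_m|\le\frac14\sum_m\lambda^{-m}\delta_m^2
\end{equation}
and
\begin{equation}\label{e:drift}
\bigl|\text{drift of }\tfrac12\delta_m^2-\Phi_m\bigr|
\le C\bigl(\lambda^m\delta_m[Z]_m+\delta_m^2+[D]_m^2\bigr).
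\end{equation}
\end{lemma}

\begin{proof}
Let $j_1:=j_0+\max_i|h_i|$ and
$\hat V_m:=\bigoplus_{|k-m|\le j_1}V_k$. Denote by $\hat D$, $\hat X$,
$\hat X'$ the projections on $\hat V_m$. All sums over $a$ below involve
a bounded number of indices, for which $\|S_a\|\le C\lambda^m$. If $S_a$
is non-zero on $V_m$, then $\ell_a(D)=\ell_a(Z)+\ell_a(\hat D)$.

We have $\frac12\delta_m^2=-\tr G_m$. Commutators and skew-symmetric
matrices have zero trace, so~\eqref{e:g} gives
\begin{equation}\label{e:delta}
\frac d{dt}\frac{\delta_m^2}2
=\sum_a\tr(S_aG_m)\ell_a(Z)+\Gamma_m(G_m,\hat D),
\qquad\Gamma_m(G,v):=\sum_a\tr(S_aG)\ell_a(v),
\end{equation}
with traces taken on $V_m$. The first sum is
$O(\lambda^m\delta_m[Z]_m)$.

On the Euclidean space of bilinear forms on
$\operatorname{End}(V_m)\times\hat V_m$ define
\[
(\mathcal S_a\Gamma)(G,v):=\Gamma([S_a,G],v)+\Gamma(G,S_av),\qquad
\mathcal G_m:=\frac12\sum_a\mathcal S_a^2 .
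\]
Each $\mathcal S_a$ is skew-symmetric. Hence $\mathcal G_m$ is symmetric,
with kernel $\bigcap_a\ker\mathcal S_a$, and there is a unique
decomposition
\[
\Gamma_m=\Gamma_m^0+\mathcal G_m\Psi_m,\qquad
\Gamma_m^0\in\ker\mathcal G_m,\quad\Psi_m\perp\ker\mathcal G_m .
\]
For large $m$, the shift by one shell identifies
$(\Gamma_{m+1},\mathcal G_{m+1})$ isometrically with
$(\lambda\Gamma_m,\lambda^2\mathcal G_m)$. It follows that
\begin{equation}\label{e:Psi}
|\Psi_m|\le C\lambda^{-m}.
\end{equation}

We claim that $\Gamma_m^0(G_m,\hat D)=0$. For fixed $G$ and $v$,
\[
d\,\Gamma_m^0(\mathcal OG\mathcal O^\top,\mathcal Ov)
=\sum_a(\mathcal S_a\Gamma_m^0)(\mathcal OG\mathcal O^\top,\mathcal Ov)
\circ dY_a=0 .
\]
So almost surely $\Gamma_m^0$ is invariant under $\mathcal O(t)$ for all
$t$. The same holds for $\mathcal O'(t)$, and hence for $g(t)$. Since $g$
commutes with $G_m$ and $g\hat X=\hat X'$,
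\[
\Gamma_m^0(G_m,\hat X)=\Gamma_m^0(gG_mg^\top,g\hat X)
=\Gamma_m^0(G_m,\hat X'),
\]
which is the claim.

Put $\Phi_m:=\Psi_m(G_m,\hat D)$ for $m\ge m_0$, and $\Phi_m:=0$
otherwise. By~\eqref{e:Psi},
$|\Phi_m|\le C\lambda^{-m_0}\delta_m\sum_{|k-m|\le j_1}\delta_k$, with
$C$ independent of $m_0$. So~\eqref{e:small} holds for a large $m_0$,
which we fix.

For $m<m_0$, \eqref{e:drift} is immediate from~\eqref{e:delta}. For
$m\ge m_0$, equations~\eqref{e:D} and~\eqref{e:g} show that the drift of
$\Phi_m$ is
\begin{multline*}
(\mathcal G_m\Psi_m)(G_m,\hat D)
+\sum_a\ell_a(X)\,(\mathcal S_a\Psi_m)(G_m,\hat D)\\
+\sum_a\ell_a(D)\bigl\{\Psi_m(G_m,S_a\hat X')
-\Psi_m(S_ag|_{V_m},\hat D)\bigr\}.
\end{multline*}
By the claim the first term equals $\Gamma_m(G_m,\hat D)$, so it cancels
the corresponding term of~\eqref{e:delta}. By~\eqref{e:Psi} the other
terms are $O(\delta_m^2+[D]_m^2)$.
\end{proof}

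\begin{theorem}\label{thm:wp}
For every model~\eqref{e:model} and every $x\in H$ there is a strong
solution on $[0,\infty)$. Any two solutions with the same noise and the
same initial condition are indistinguishable.
\end{theorem}

\begin{proof}
With the notation above, let
\[
\mathcal V:=\sum_n\lambda^{-n}\langle Z_n,wZ_n\rangle
+\sum_m\lambda^{-m}\bigl(\tfrac12\delta_m^2-\Phi_m\bigr).
\]
Then $\mathcal V(0)=0$, and $c\mathcal N\le\mathcal V\le C\mathcal N$
by~\eqref{e:small}. Also $\mathcal N$ is bounded. By
Propositions~\ref{p:gir} and~\ref{p:reg}, applied separately to $X$ and
to $X'$, the stopping times
$\tau_N:=\inf\{t:\int_0^t\|Z\|_+^2ds\ge N\}$ tend to infinity a.s.

When $\|Z\|_+<\infty$, the drifts of the terms of $\mathcal V$ are
absolutely summable, with sum of absolute values at most
$C(1+\|Z\|_+^2)$. By~\eqref{e:coerc}, \eqref{e:Z}, \eqref{e:drift}
and~\eqref{e:N}, their sum is at most
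\begin{multline*}
-\|Z\|_+^2+C\sum_n|Z_n|[D]_n+C\sum_m\delta_m[Z]_m+C\mathcal N\\
\le-\|Z\|_+^2+C\|Z\|_+\mathcal N^{1/2}+C\mathcal N\le C\mathcal V .
\end{multline*}
The martingale part of each single term is a true martingale. Take
expectations term by term at time $t\wedge\tau_N$, and sum by dominated
convergence. We get
\[
\EP\mathcal V(t\wedge\tau_N)\le C\int_0^t\EP\mathcal V(s\wedge\tau_N)\,ds .
\]
By Gronwall's lemma $\mathcal V=0$, and so $X=X'$ by~\eqref{e:N}.

This proof applies on any interval $[0,T]$, where a weak solution exists
by Proposition~\ref{p:gir}. By the Yamada--Watanabe theorem, weak
existence and pathwise uniqueness imply strong existence. Here solution
and noise take values in countable products of $C([0,T])$;
see~\cite{Kur} for the theorem in Polish spaces. By uniqueness the strong
solutions are consistent as $T$ varies.
\end{proof}

\begin{remark}
If $H_\con=\{0\}$ there are no blocks, and the proof also applies to
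different initial conditions. It gives
$\EP\|X(t)-X'(t)\|_-^2\le Ce^{Ct}\|x-x'\|_-^2$, uniformly for $x,x'$ in a
bounded subset of $H$.
\end{remark}

\section{Almost sure anomalous dissipation}\label{s:as}

We work under $Q$ until the final theorem of this section. The first
lemma says that a shell which can be reached is non-zero at almost all
times.

\begin{lemma}\label{l:zero}
Let $v\in H$. For almost every $s$, almost surely, for every $n$,
\[
\pi_nU_sv=0\quad\Longrightarrow\quad U_sv\in J_n .
\]
\end{lemma}

\begin{proof}
Let $e$ be finitely supported and $\xi_s:=\langle e,U_sv\rangle$. The
occupation times formula gives
\[
0=\int_0^\infty\mathbf 1_{\{\xi_s=0\}}\,d[\xi]_s
=\int_0^\infty\mathbf 1_{\{\xi_s=0\}}\sum_a\langle S_ae,U_sv\rangle^2ds .
\]
So for almost all $(s,\omega)$, $U_sv\perp e$ implies $U_sv\perp S_ae$
for all $a$. Apply this to the countably many vectors obtained from the
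canonical basis of $H$ by products of the $S_a$, and use induction on the
length of the product.
\end{proof}

\begin{proposition}\label{p:strict}
If $v\in H_\dis$, $v\ne0$ and $t>0$, then $\|U_tv\|<\|v\|$ a.s.
\end{proposition}

\begin{proof}
Suppose first that $v_n\ne0$ for infinitely many $n$. The events
$\{\|U_tv\|=\|v\|\}$ increase as $t\downarrow0$. If one of them has
positive probability, then their union has probability one by
Blumenthal's law. So one of them, with $t\le1$, has probability at least
$3/4$. For this $t$, \eqref{e:levy} gives
$Q(\|U_t\pi_nv\|=|v_n|)\ge1/2$ for \emph{all} $n$. By~\eqref{e:smooth},
\[
\tfrac12|v_n|^2\le\mu_t(\pi_nv)\le Ct^{-1/2}\lambda^{-n}|v_n|^2 .
\]
Hence $v_n=0$ for all large $n$, a contradiction.

For general $v$, choose $s\in(0,t)$ as in Lemma~\ref{l:zero}. Almost
surely, if $U_sv$ is finitely supported then it lies in some $K_N$. It
also lies in $H_\dis$, so it is zero. If $U_sv$ is not finitely
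supported, the first case applies conditionally on $\cF_s$.
\end{proof}

\begin{proposition}\label{p:pos}
If $v\ne0$, then almost surely $U_tv\ne0$ for all $t$.
\end{proposition}

\begin{proof}
Choose $n$ with $v_n\ne0$. The projection of $v$ on the reducing subspace
$J_n^\perp$ is non-zero, so we may assume $v\in J_n^\perp$. By
Lemma~\ref{l:zero}, for almost every $s$, almost surely $U_sv\ne0$
implies $\pi_nU_sv\ne0$.

The $d\times d$ matrix $\pi_nU_t\pi_n$ tends to the identity as $t\to0$.
Choose $t_0>0$ at which it is invertible with probability at least $1/2$.
By~\eqref{e:levy}, $Q(U_{t_0}u\ne0)\ge1/4$ for every $u\in H$ with
$u_n\ne0$.

Fix a rational $q>0$. The martingale $N_s:=Q(U_qv\ne0\mid\cF_s)$ has a
continuous version, because the filtration is Brownian. For $s$ in a
countable dense subset of $((q-t_0)^+,q)$, we have almost surely
$N_s\ge1/4$ if $U_sv\ne0$, and $N_s=0$ if $U_sv=0$. By continuity, the
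time $\inf\{s:U_sv=0\}$ almost surely does not lie in this interval. That
time is positive and the intervals cover $(0,\infty)$, so it is infinite.
\end{proof}

To exclude jumps of the energy, we show that a packet of high shells has
a definite chance of being dissipated only in part. For $v\ne0$ let
$n(v)$ be the least $n$ with $\|\pi_{\le n}v\|^2\ge\frac12\|v\|^2$.

\begin{lemma}\label{l:part}
There are $N_0$ and $s_*,\eta\in(0,1)$ with the following property. If
$v\in H_E$, $\|v\|=1$, $n(v)\ge N_0$ and $t=s_*\lambda^{-2n(v)}$, then
\[
Q\bigl(\eta\le\|U_tv\|^2\le1-\eta\bigr)\ge\eta .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that there are $p_0$, $N_0$, $c$ and
$s_1\in(0,1)$ such that
\begin{equation}\label{e:up}
\EQ\|\pi_{>n}U_{s\lambda^{-2n}}u\|^2\ge cs^{p_0}
\end{equation}
for $s\le s_1$, $n\ge N_0$ and every unit vector $u\in\pi_nH_E$.

On a vector supported in shell $n$, each $S_a$ is either zero or acts as
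$-k_{i,n}b_{i\alpha}^\top$ into shell $n+r_i$ for some $i\in I$ and some
$\alpha$. For large $n$ all pairs $(i,\alpha)$ occur. For each unit
$e\in E$, some product
$b_{i_p\alpha_p}^\top\cdots b_{i_1\alpha_1}^\top e$ with
$r_{i_1}+\dots+r_{i_p}>0$ is non-zero. Otherwise $e$, placed in any shell
$n$, would belong to $K_n$ and keep its energy, which
contradicts~\eqref{e:smooth}. By compactness of the unit sphere of $E$,
finitely many products suffice. So for $n\ge N_0$ and each $u$ as above
there are $p\le p_0$ and $a_1,\dots,a_p$ with
\[
\|\pi_{>n}S_{a_p}\cdots S_{a_1}u\|\ge c\lambda^{pn}.
\]

Let $\mathcal I_0=1$ and
$\mathcal I_k(t)=\int_0^t\mathcal I_{k-1}dY_{a_k}$, so that
$\EQ\mathcal I_k(t)^2=t^k/k!$. The vectors
$y_k(t):=\EQ[\mathcal I_k(t)U_tu]$ satisfy $y_0(t)=e^{-tA/2}u$ and
\[
y_k'=-\tfrac12Ay_k+S_{a_k}y_{k-1},\qquad y_k(0)=0 .
\]
They are supported within a bounded distance of shell $n$, where
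$0\le A\le C\lambda^{2n}$. For $t=s\lambda^{-2n}$ we obtain
\[
y_p(t)=\frac{t^p}{p!}\bigl(S_{a_p}\cdots S_{a_1}u+O(s\lambda^{pn})\bigr).
\]
For small $s$, the Cauchy--Schwarz inequality gives
\[
\EQ\|\pi_{>n}U_tu\|^2\ge p!\,t^{-p}\|\pi_{>n}y_p(t)\|^2\ge cs^p,
\]
which proves~\eqref{e:up}.

\emph{Step 2.} Let $f(s)$ be the infimum of $1-\mu_{s\lambda^{-2n}}(u)$
over $n\ge N_0$ and unit $u\in\pi_nH_E$. The function $f$ is
non-decreasing. By~\eqref{e:smooth}, after increasing $N_0$ we have
$f(s_0)\ge1/2$ for some $s_0$. By Lemma~\ref{l:flow}.\emph{iii},
\begin{equation}\label{e:loss}
\|v\|^2-\mu_{s\lambda^{-2n}}(v)\ge f(s)\|\pi_{\ge n}v\|^2,
\qquad v\in H_E,\ n\ge N_0 .
\end{equation}
Fix $\epsilon>0$ with $\epsilon s_0\le s_1$ and
$(1-\epsilon)\lambda\ge1$. Use~\eqref{e:up} during the time
$\epsilon s\lambda^{-2n}$. During the remaining time
$(1-\epsilon)s\lambda^{-2n}$, use~\eqref{e:loss} conditionally, with
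$n+1$ in place of $n$. This gives
\[
f(s)\ge c(\epsilon s)^{p_0}f(\lambda s),\qquad s\le s_0 .
\]
After $O(|\log s|)$ iterations we get $f(s)\ge\exp(-C\log^2s)$ for small
$s$.

\emph{Step 3.} Let $v$ be as in the statement, $n=n(v)$ and
$t=s\lambda^{-2n}$. The semimartingale $\|\pi_{\le n}U_\cdot v\|^2$
starts from a value at least $1/2$. Its drift and the derivative of its
quadratic variation are bounded by $C\lambda^{2n}$. For small $s$, the
exponential martingale inequality gives
\[
Q\bigl(\|U_tv\|^2<\tfrac14\bigr)\le e^{-c/s}.
\]
By Step 2 we can fix $s=s_*$ so small that $e^{-c/s}\le f(s)/4$. Put
$\eta:=f(s_*)/8$. Since $\|\pi_{\ge n}v\|^2\ge1/2$,
inequality~\eqref{e:loss} yields
\[
4\eta\le\EQ\bigl[1-\|U_tv\|^2\bigr]
\le\eta+2\eta+Q\bigl(\tfrac14\le\|U_tv\|^2\le1-\eta\bigr).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:cont}
For $v\in H$, the path $t\mapsto U_tv$ is almost surely continuous in
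$H$.
\end{proposition}

\begin{proof}
We may assume $v\in H_\dis$. Write $X(t)=U_tv$ and $\cE=\|X\|^2$. By weak
continuity it is enough to show that $\cE$ is continuous. Its jumps are
exhausted by countably many stopping times. So we fix a bounded stopping
time $\tau>0$ and prove that $\Delta:=\cE(\tau-)-\cE(\tau)$ is zero a.s.

In a Brownian filtration $\tau$ is predictable, so there are stopping
times $\tau_k<\tau$ increasing to $\tau$. Let
\[
u_k:=\pi_{\le k}X(\tau_k),\qquad v_k:=\pi_{>k}X(\tau_k).
\]
The components of $X$ are continuous. Hence, if the $\tau_k$ are chosen
to converge fast enough, $u_k\to X(\tau)$ in probability. Then
$\|v_k\|^2\to\Delta$ in probability.

Let $t_k:=s_*\lambda^{-2n(v_k)}\le\lambda^{-2k}$, with $t_k:=0$ if
$v_k=0$, and put $y_k:=U^{\tau_k}_{t_k}v_k$. For every $N$,
\[
\|U^{\tau_k}_{t_k}u_k-u_k\|\le
\|v\|\sup_{t\le\lambda^{-2k}}\|(U_t^{\tau_k}-\Id)\pi_{\le N}\|
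+2\|\pi_{>N}u_k\| .
\]
Let $k\to\infty$ and then $N\to\infty$. The left side tends to zero in
probability, and therefore so does $y_k-(X(\tau_k+t_k)-X(\tau))$. Since
$X(\tau_k+t_k)$ converges weakly to $X(\tau)$,
\[
\|y_k\|^2-\bigl(\cE(\tau_k+t_k)-\cE(\tau)\bigr)\to0
\quad\text{in probability.}
\]
The distance of $\cE(\tau_k+t_k)-\cE(\tau)$ from the set $\{0,\Delta\}$
tends to zero. Hence
\[
\min\bigl\{\|y_k\|^2,\ \|v_k\|^2-\|y_k\|^2\bigr\}\to0
\quad\text{in probability.}
\]
By Lemma~\ref{l:part}, for $k\ge N_0$ this minimum is at least
$\eta\|v_k\|^2$ with probability at least $\eta$, conditionally on
$\cF_{\tau_k}$. So $v_k\to0$ in probability, and $\Delta=0$.
\end{proof}

\begin{theorem}\label{thm:as}
Let $X$ be the solution of~\eqref{e:model} with initial condition
$x\in H$. Almost surely $X\in C([0,\infty);H)$ and $\|X^\con(t)\|$ is
constant. If $x^\dis=0$, then $X^\dis\equiv0$. Otherwise, almost surely,
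\[
0<\|X^\dis(t)\|<\|X^\dis(s)\|\qquad\text{for all }0\le s<t<\infty .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{p:gir} it is enough to consider $U_tx$ under $Q$. The
strict decrease between rational times follows from
Propositions~\ref{p:strict} and~\ref{p:pos} with
Lemma~\ref{l:flow}.\emph{i}. It extends to all times by monotonicity. The
other claims are contained in Lemma~\ref{l:flow}.\emph{ii} and
Propositions~\ref{p:pos} and~\ref{p:cont}.
\end{proof}

\section{Rate of decay}\label{s:rate}

Almost sure dissipation has the following uniform consequence.

\begin{lemma}\label{l:high}
Let $\varepsilon(p):=\sup\{\EQ\|U_1v\|^p:v\in H_\dis,\ \|v\|\le1\}$. Then
$\varepsilon(p)\to0$ as $p\to\infty$. Moreover the solution
of~\eqref{e:nl} satisfies
\begin{equation}\label{e:high}
\EP\bigl[\|X^\dis(s+1)\|^p\bigm|\cF_s\bigr]
\le e^{\kappa\|x\|^2/2}\varepsilon(2p)^{1/2}\,\|X^\dis(s)\|^p .
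\end{equation}
\end{lemma}

\begin{proof}
The unit ball of $H_\dis$ is compact for $\|\cdot\|_-$.
By~\eqref{e:smooth}, the functions $v\mapsto\EQ\|U_1v\|^p$, $p\ge1$, are
continuous on it for this norm. By Proposition~\ref{p:strict} they
decrease to zero pointwise as $p\to\infty$. The convergence is uniform by
Dini's theorem. Inequality~\eqref{e:high} follows from~\eqref{e:step},
\eqref{e:dens} and the Cauchy--Schwarz inequality.
\end{proof}

Let $x\in H_\dis$ be non-zero, and let $M$ be the smallest reducing
subspace containing $x$. Let $\mathcal H$ be the Hilbert space of
square-summable sequences of symmetric matrices $\rho_n$ with range in
$\pi_nM$. Define
\begin{equation}\label{e:gamma}
\gamma:=\inf\Bigl\{\frac12\sum_a\bigl|[S_a,\rho]\bigr|^2:
\rho\in\mathcal H\text{ finitely supported},\ \sum_n|\rho_n|^2=1\Bigr\}.
\end{equation}
This number depends on $x$ only through $M$.

\begin{lemma}\label{l:spec}
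We have $\gamma>0$. For $v\in M$ and $t\ge0$,
$\mu_t(v)\le Ce^{-\gamma t}\|v\|^2$. The limit
$\varphi(v):=\lim_{t\to\infty}e^{\gamma t}\mu_t(v)$ exists, and
$\varphi(x)>0$.
\end{lemma}

\begin{proof}
The operator $\cL$ is symmetric and non-positive on the finitely
supported elements of $\mathcal H$. By Lemma~\ref{l:max}, $\Id-\cL$ has
dense range. So the closure of $\cL$ is self-adjoint, and $-\gamma$ is
the top of its spectrum. For $v\in M$,
\[
\EQ\rho^{U_tv}=e^{t\cL}\rho^v .
\]
Indeed the Laplace transforms of both sides solve
$\beta R-\cL R=\rho^v$, so they agree by Lemma~\ref{l:max}.

Decomposing each $\rho_n$ into matrices of rank one and
using~\eqref{e:smooth}, we get
\[
\sum_n|(e^{\cL}\rho)_n|\le C\sum_n\lambda^{-n}|\rho_n|,
\qquad\rho\in\mathcal H .
\]
Thus $e^{\cL}$ is compact, and $-\gamma$ is an eigenvalue of $\cL$. Also
$\omega(\rho):=\sum_n\tr(e^{\cL}\rho)_n$ is a bounded functional on
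$\mathcal H$. Since $\mu_t(v)=\omega(e^{(t-1)\cL}\rho^v)$ for $t\ge1$,
the spectral theorem gives the bound and the limit.

The norm of $e^{t\cL}\rho^v$ in $\mathcal H$ is at most $\mu_t(v)$. So
$\varphi(v)=0$ forces $\rho^v$ to be orthogonal to the top eigenspace.
The $\rho^v$ span a dense subspace of $\mathcal H$, hence
$\varphi\not\equiv0$. By Lemma~\ref{l:high}, $\mu_t(v)$ decays
exponentially, so $\gamma>0$.

Now $\varphi$ is a bounded non-negative quadratic form on $M$, invariant
under each $\theta_n$, and $\EQ\varphi(U_tv)=e^{-\gamma t}\varphi(v)$.
Its null space $M_0$ is closed and invariant under each $\pi_n$. If
$v\in M_0$, then $U_tv\in M_0$ a.s. So $\langle e,U_tv\rangle\equiv0$ for
every finitely supported $e\perp M_0$. Differentiating the quadratic
variation at $t=0$, we get $\langle e,S_av\rangle=0$ for all $a$. Thus
$M_0$ is a reducing proper subspace of $M$. By minimality of $M$, it does
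not contain $x$.
\end{proof}

\begin{theorem}\label{thm:rate}
Let $X$ be the solution of~\eqref{e:model} with initial condition
$x\in H$. Then $X^\dis(t)$ tends to zero exponentially fast, almost
surely and in $L^2(\Omega;H)$.

If $x\in H_\dis$ and $x\ne0$, then with $\gamma$ as in~\eqref{e:gamma}
the limit
\[
\lim_{t\to\infty}e^{\sigma^2\gamma t}\,\EP\|X(t)\|^2
\]
exists in $(0,\infty)$, and
$\limsup_{t\to\infty}\frac1t\log\|X(t)\|^2\le-\sigma^2\gamma$ almost
surely. In this case the law of $X$ on $C([0,\infty);H)$ is equivalent to
that of the solution of the auxiliary linear system.
\end{theorem}

\begin{proof}
Take $p\ge2$ so large that the factor in~\eqref{e:high} is less than one.
Then $\EP\|X^\dis(t)\|^p$ decays exponentially. The first claim follows
from Jensen's inequality, the Borel--Cantelli lemma and the monotonicity
of $\|X^\dis\|$.

Now let $x\in H_\dis$ be non-zero. The solution stays in $M$. Constants
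may depend on $M$ and $\|x\|$.

\emph{Step 1: third moments decay at a rate larger than $\gamma$.}
Choose $p_1>3$ with $\varepsilon(p_1)\le e^{-\gamma-1}$. Interpolate
between the moments of order $2$ and $p_1$. With $2\delta=1/(p_1-2)$ this
gives
\begin{equation}\label{e:thirdQ}
\EQ\|U_tv\|^3\le Ce^{-(\gamma+2\delta)t}\|v\|^3,\qquad v\in M .
\end{equation}
Fix an integer $T\ge1$ such that, at $t=T$, the right side is at most
$\frac\vartheta2\|v\|^3$, where $\vartheta:=e^{-(\gamma+\delta)T}$.
By~\eqref{e:high} there is $p\ge4$ such that
\[
\EP[\|X(s+T)\|^p\mid\cF_s]\le\tfrac\vartheta2\|X(s)\|^p .
\]
By~\eqref{e:step} and~\eqref{e:dens},
\[
\EP[\|X(s+T)\|^3\mid\cF_s]\le\tfrac\vartheta2\|X(s)\|^3+C\|X(s)\|^4
\le\vartheta\|X(s)\|^3+C_1\|X(s)\|^p .
\]
So $\psi:=\|X\|^3+2\vartheta^{-1}C_1\|X\|^p$ satisfies
$\EP[\psi(s+T)\mid\cF_s]\le\vartheta\psi(s)$. Since $\|X\|$ is
non-increasing and bounded by $\|x\|$, we obtain
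\begin{equation}\label{e:thirdP}
\EP[\|X(s+t)\|^3\mid\cF_s]\le Ce^{-(\gamma+\delta)t}\|X(s)\|^3 .
\end{equation}

\emph{Step 2: comparison with the linear system.}
Fix $s,t\ge0$. Put $t_j:=j\wedge t$ and
$\xi_j:=\mu_{t-t_j}(X(s+t_j))$. We have
$\EQ\mu_{t-t_{j+1}}(U_{t_{j+1}-t_j}v)=\mu_{t-t_j}(v)$. So for $j<t$,
by~\eqref{e:step}, \eqref{e:dens} and Lemma~\ref{l:spec},
\[
\bigl|\EP[\xi_{j+1}\mid\cF_{s+j}]-\xi_j\bigr|
\le Ce^{-\gamma(t-j)}\|X(s+j)\|^3 .
\]
Sum over $j$ and use~\eqref{e:thirdP}. For a constant $C_*$ independent
of $s$ and $t$,
\[
\bigl|\EP[\|X(s+t)\|^2\mid\cF_s]-\mu_t(X(s))\bigr|
\le C_*e^{-\gamma t}\|X(s)\|^3 .
\]

\emph{Step 3: the limit.}
Let $l_-$ and $l_+$ be the lower and upper limits of
$e^{\gamma t}\EP\|X(t)\|^2$. By Step 2 and dominated convergence, for
every $s$,
\[
e^{\gamma s}\EP\bigl(\varphi(X(s))-C_*\|X(s)\|^3\bigr)^+\le l_-\le l_+
\le e^{\gamma s}\EP\bigl(\varphi(X(s))+C_*\|X(s)\|^3\bigr).
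\]
By~\eqref{e:thirdP}, the two ends differ by at most $Ce^{-\delta s}$.
Hence $l_-=l_+<\infty$. By~\eqref{e:thirdQ} and Lemma~\ref{l:spec}, for
large $s$,
\[
\EQ\bigl(\varphi(U_sx)-C_*\|U_sx\|^3\bigr)
\ge e^{-\gamma s}\bigl(\varphi(x)-Ce^{-2\delta s}\bigr)>0 .
\]
The laws of $X(s)$ and $U_sx$ are equivalent, so $l_->0$. The almost sure
bound follows again from the Borel--Cantelli lemma and monotonicity.

\emph{Step 4: equivalence.}
Let $P'$ be the law of $Y$ under $P$, and regard $Q$ as Wiener measure on
the same space. Up to time $t$, the density of $P'$ is $\Lambda_t(x)$.
Under both measures $\int_0^\infty\|U_tx\|^2dt$ is finite a.s. So under
both measures $\Lambda_t(x)$ converges to a limit
$\Lambda_\infty\in(0,\infty)$. The Lebesgue decomposition
$P'=\Lambda_\infty Q+P'(\,\cdot\cap\{\Lambda_\infty=\infty\})$ shows that
$P'$ and $Q$ are equivalent.
\end{proof}

\section{Applications}\label{s:app}

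Suppose that $L_i=\Id$ for all $i$. Join $n$ and $n+r_i$ whenever
$k_{i,n}\ne0$. A reducing subspace which contains a non-zero vector of
one shell then contains a non-zero vector of each adjacent shell. So
$H_\con=\{0\}$ if this graph has no finite component.

Suppose that the graph is connected. We have
\[
\tr(\cL\rho)_n=\sum_{i\in I}k_{i,n}^2(\tr\rho_{n+r_i}-\tr\rho_n).
\]
Apply Lemma~\ref{l:max} to the Laplace transforms of the traces. It shows
that $\mu_t(x)$ is the same as for the model with $d=1$, $B_i(v,z)=vz$
and initial condition $(|x_n|)_n$. For that model $M$ is the whole space.
By Lemma~\ref{l:spec}, for every $x\ne0$,
\begin{equation}\label{e:scalar}
\gamma=\inf\Bigl\{\sum_{i\in I^*}\sum_nk_{i,n}^2(f_{n+r_i}-f_n)^2:
f\text{ finitely supported},\ \sum_{n\ge1}f_n^2=1\Bigr\}.
\end{equation}

Let $\lambda_n=\lambda^n$ for $n\ge1$ and $\lambda_n=0$ otherwise. The
stochastic Novikov model of~\cite{BFM10} is
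\[
du_n=\lambda_{n-1}u_{n-1}(u_{n-1}dt+\sigma\circ dW_{n-1})
-\lambda_nu_{n+1}(u_ndt+\sigma\circ dW_n).
\]
It corresponds to $d=1$, $I^*=\{1\}$, $r_1=1$, $h_1=0$,
$k_{1,n}=-\lambda_n$ and $B_1(v,z)=vz$.

Let $c_1,c_2,c_3$ be real, not all zero, with $c_1+c_2+c_3=0$. Put
$\tilde\sigma:=\sigma(c_1^2+\lambda^{-2}c_3^2)^{1/2}$. Let
$\beta_n,\beta_n'$ be independent complex Brownian motions whose real and
imaginary parts are standard. The stochastic GOY model of~\cite{BM} is
\begin{multline*}
du_n=\mathrm i\bigl(c_1\lambda_n\bar u_{n+1}\bar u_{n+2}
+c_2\lambda_{n-1}\bar u_{n-1}\bar u_{n+1}
+c_3\lambda_{n-2}\bar u_{n-1}\bar u_{n-2}\bigr)dt\\
+\mathrm i\tilde\sigma\bigl(\lambda_n\bar u_{n+1}\circ d\beta_n
-\lambda_{n-1}\bar u_{n-1}\circ d\beta_{n-1}\bigr),
\end{multline*}
and the stochastic Sabra model is
\begin{multline*}
du_n=\mathrm i\bigl(c_1\lambda_n\bar u_{n+1}u_{n+2}
+c_2\lambda_{n-1}\bar u_{n-1}u_{n+1}
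-c_3\lambda_{n-2}u_{n-1}u_{n-2}\bigr)dt\\
+\mathrm i\sigma c_1\bigl(\lambda_n\bar u_{n+1}\circ d\beta_n
-\lambda_{n-1}\bar u_{n-1}\circ d\beta_{n-1}\bigr)\\
-\mathrm i\sigma\lambda^{-1}c_3\bigl(\lambda_nu_{n+1}\circ d\bar\beta'_n
+\lambda_{n-1}u_{n-1}\circ d\beta'_{n-1}\bigr).
\end{multline*}
Put $\nu:=\sigma^2$ for the Novikov model and $\nu:=2\tilde\sigma^2$ for
the other two. Finally let
\[
\gamma_\lambda:=\inf\Bigl\{\sum_{n\ge1}\lambda^{2n}(f_{n+1}-f_n)^2:
f\text{ finitely supported},\ \sum_{n\ge1}f_n^2=1\Bigr\}.
\]

\begin{theorem}\label{thm:app}
For every $u^0\in l^2$, each of these three systems has a strong
solution. It is pathwise unique among solutions with locally integrable
energy, and it is almost surely continuous in $l^2$. If $u^0\ne0$, then
almost surely $\|u(t)\|$ is positive and strictly decreasing on
$[0,\infty)$, and
\[
\limsup_{t\to\infty}\frac1t\log\|u(t)\|^2\le-\nu\gamma_\lambda .
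\]
Moreover $e^{\nu\gamma_\lambda t}\,\EP\|u(t)\|^2$ converges to a positive
finite limit.
\end{theorem}

\begin{proof}
For GOY and Sabra identify $\mathbb C$ with $\R^2$, as in~\cite{BM}. Take
$I^*=\{1,2\}$ and
\[
\begin{array}{c|ccccc}
i&r_i&h_i&k_{i,n}&\sqrt2B_i(v,z)\text{, GOY}&\sqrt2B_i(v,z)\text{, Sabra}\\
\hline
1&1&\phantom-2&\sqrt2c_1\lambda_n&\mathrm i\bar v\bar z&\mathrm i\bar vz\\
2&1&-1&-\sqrt2\lambda^{-1}c_3\lambda_n&\mathrm i\bar v\bar z&\mathrm iv\bar z
\end{array}
\]
omitting a row whose coefficient vanishes. Each $\sqrt2b_{i\alpha}$ is an
orthogonal matrix, so $L_i=\Id$. Substitution in~\eqref{e:model} gives
the Sabra system with $\beta_n=W_{1,n+2}$ and $\beta_n'=W_{2,n-1}$. It
gives the GOY system with
\[
\tilde\sigma\beta_n=\sigma\bigl(c_1\overline W_{1,n+2}
-\lambda^{-1}c_3\overline W_{2,n-1}\bigr).
\]
In the GOY case, given $\beta$, one constructs such a $W$ by adjoining
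independent Brownian motions and applying an orthogonal transformation.
So Theorem~\ref{thm:wp} gives pathwise uniqueness with respect to
$\beta$. The Yamada--Watanabe theorem then gives a solution adapted to
$\beta$.

In all three models $r_i=1$ for $i\in I^*$, and
$\sigma^2\sum_{i\in I^*}k_{i,n}^2=\nu\lambda^{2n}$ for $n\ge1$. Hence
$H_\con=\{0\}$, and $\sigma^2\gamma=\nu\gamma_\lambda$
by~\eqref{e:scalar}. Theorems~\ref{thm:as} and~\ref{thm:rate} conclude
the proof.
\end{proof}

\begin{remark}
The number $1/\gamma_\lambda$ is the largest eigenvalue of the positive
definite Green matrix with entries $\sum_{k\ge\max(m,n)}\lambda^{-2k}$.
It is strictly larger than the $(1,1)$ entry and strictly smaller than
the trace. Therefore
\[
(\lambda-\lambda^{-1})^2<\gamma_\lambda<\lambda^2-1 .
\]
The two extremes are the bounds found in~\cite{BFM11} for the escape rate
of the associated birth and death chain. Neither of them is the exact
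rate.
\end{remark}

\end{document}
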